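\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\chie}{\chi_{=}}
\newcommand{\chies}{\chi_{=}^{*}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the square-root law for equitable coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring is equitable when its classes are as equal in size as possible. Marashdeh proved that, for fixed $\zeta>\ell$, an $\ell$-colorable graph with maximum degree $\Delta$ and at least $\zeta\Delta$ vertices has an equitable coloring with $O(\sqrt{\Delta/\ln\Delta})$ colors. We give a short deterministic proof, in which the classes are formed one at a time by a maximality argument. It recovers Marashdeh's constant for $\ell=2$ and divides it by $\sqrt{\ell/2}$ in general. It is also uniform in $\ell$ and applies to every larger number of colors. We verify the matching lower bound for fixed $\ell$ by a single union bound.
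\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph with $n$ vertices and maximum degree $\Delta$. An \emph{equitable $k$-coloring} of $G$ is a partition of $V(G)$ into $k$ independent sets, each of size $\floor{n/k}$ or $\ceil{n/k}$. The \emph{equitable chromatic number} $\chie(G)$ is the first $k$ for which such a coloring exists, and the \emph{equitable chromatic threshold} $\chies(G)\ge\chie(G)$ is the first $k$ from which one always exists.

Hajnal and Szemer\'edi~\cite{HS} proved that $\chies(G)\le\Delta+1$; see~\cite{DeB} for a recent short proof. Stars show that a linear number of colors may be needed even when $G$ is bipartite. Marashdeh~\cite{M} discovered that far fewer suffice once $n$ exceeds $\chi(G)\Delta$ by a constant factor. The constant in that result is expressed through the functions
\begin{equation}\label{eq:c}
h(u):=u\ln\frac{u}{u-1}\quad(u>1),\qquad
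c(s):=\Bigl(2\inf_{1/s<v<1}\frac{h(sv)}{v(1-v)}\Bigr)^{1/2}\quad(s>1).
\end{equation}

\begin{theorem}[{Square-root law \cite[Theorem~1.2]{M}}]\label{thm:law}
Let $\ell\ge2$, $\zeta>\ell$ and $\gamma>\ell\sqrt{\ell-1}\,c(\zeta/\ell)$. If $G$ is $\ell$-colorable, $n\ge\zeta\Delta$, and $\Delta$ is sufficiently large in terms of $\ell,\zeta,\gamma$, then $\chie(G)\le\ceil[\big]{\gamma\sqrt{\Delta/\ln\Delta}\,}$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof uses no outside result, and it yields the following stronger statement.

\begin{theorem}[Upper bound]\label{thm:upper}
For all reals $s>1$ and $C>c(s)$ there is $\Delta_0=\Delta_0(s,C)$ with the following property. For every $\ell\ge2$, every $\ell$-colorable graph $G$ with $\Delta\ge\Delta_0$ and $n\ge s\ell\Delta$ satisfies
\[
\chies(G)\;\le\;\ceil*{C\sqrt{\frac{2\ell(\ell-1)\Delta}{\ln\Delta}}\,}.
\]
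\end{theorem}

Since $\sqrt{2\ell(\ell-1)}\le\ell\sqrt{\ell-1}$, Theorem~\ref{thm:law} follows on taking $s=\zeta/\ell$ and $C=\gamma/(\ell\sqrt{\ell-1})$. Moreover, $\Delta_0$ does not depend on $\ell$, so an unbounded chromatic number needs no separate treatment. The choice $v=3/5$ in \eqref{eq:c} gives $c(3)^2\le15\ln\frac94<\frac{25}2$, and we may therefore take $s=3$ and $C=5/\sqrt2$.

\begin{corollary}[Arbitrary chromatic number]\label{cor:uniform}
If $\Delta$ exceeds an absolute constant and $n\ge3\chi(G)\Delta$, then $\chies(G)\le\ceil[\big]{5\chi(G)\sqrt{\Delta/\ln\Delta}\,}$.
\end{corollary}

This contains \cite[Theorem~1.5]{M}, which bounds $\chie$, has $\chi(G)^{3/2}$ in place of $\chi(G)$, and assumes $\chi(G)\le(\Delta/\ln\Delta)^{1/3}$. We also reprove the result that the dependence on $\Delta$ is optimal.

\begin{theorem}[{Lower bound \cite[Theorem~1.6]{M}}]\label{thm:lower}
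Fix $\ell\ge2$ and $\zeta>1$. For every sufficiently large integer $\Delta$, some $\ell$-colorable graph $G$ with maximum degree $\Delta$ and $n\ge\zeta\Delta$ has $\chie(G)\ge\frac13\sqrt{(\ell-1)\Delta/\ln\Delta}$.
\end{theorem}

\subsection*{Method}
We keep the basic idea of~\cite{M}, where its covering step is traced to work of Nikabadi. Start from a proper $\ell$-coloring and cut most of the new classes from single parts. Place the leftover vertices in \emph{mixed} classes, each consisting of a set of \emph{anchors} from one part and common non-neighbors of these anchors in another. The logarithm is gained by choosing anchors whose neighborhoods overlap.

In~\cite{M} the class sizes are allotted to the parts beforehand by a normal-form lemma, and anchors are found by sampling without replacement and Jensen's inequality. The sampling estimate deteriorates as the leftover set runs out, so a second selection rule, with its own estimates, is needed to finish each part. The resulting side conditions are then checked again for growing $\ell$.

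Two changes remove these steps. First, we take an inclusion-maximal set of anchors (Lemma~\ref{lem:anchor}). Either it has the full size we ask for, or it contains a fixed proportion of the leftover vertices, and all of them when few remain. One rule thus works down to the last vertex. Second, we allot nothing beforehand: the sizes are read from a list, and a class is mixed exactly when it does not fit inside the current part. Only an upper bound on the sizes is used, which is why we obtain a bound on $\chies$. The better dependence on $\ell$ comes from letting any large part, rather than only the largest, complete the mixed classes.

Lemma~\ref{lem:anchor} is a greedy relative of the K\H{o}v\'ari--S\'os--Tur\'an argument~\cite{KST}, and its opening step of discarding high-degree vertices is standard. The pairing of small parts with large ones resembles Walker's alias method~\cite{W}.

\subsection*{Notation}
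For a vertex set $R$, we write $N(R)$ for the set of vertices with a neighbor in $R$. The sets of a given proper $\ell$-coloring are called \emph{parts}, and those of the coloring under construction are called \emph{classes}. Asymptotic notation refers to $\Delta\to\infty$, and $f\sim g$ means $f/g\to1$.

\subsection*{Organization}
The anchor lemma is proved in Section~\ref{sec:lemma}, Theorem~\ref{thm:upper} in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:concl} examines the hypothesis on the order and the remaining gap in $\ell$.

\section{The maximal anchor lemma}\label{sec:lemma}

In the following lemma $P$ is the set of leftover vertices, $W$ is the part that completes the class, and $\eps$ is the proportion of the available vertices that one anchor is allowed to forbid.

\begin{lemma}[Maximal anchor lemma]\label{lem:anchor}
Let $0<\eps,\lambda<1$ and let $\rho$ be a positive integer. Let $P,W\subseteq V(G)$ be disjoint and nonempty, with $\Delta\le\lambda^2\eps|W|$. Then there is a set $R\subseteq P$ with $|W\setminus N(R)|\ge(1-\lambda)(1-\eps)^\rho|W|$ such that
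\[
\textup{(a)}\quad |R|=\rho
\qquad\text{or}\qquad
\textup{(b)}\quad \eps|P\setminus R|\le\floor[\big]{\lambda\eps|P|}.
\]
\end{lemma}

\begin{proof}
Let $T$ consist of the vertices of $W$ with at most $d:=\floor{\lambda\eps|P|}$ neighbors in $P$. At most $\Delta|P|\le\lambda\eps|P|\cdot\lambda|W|$ edges join $P$ to $W$, so $|T|\ge(1-\lambda)|W|$. Choose $R\subseteq P$ maximal subject to
\[
|R|\le\rho\qquad\text{and}\qquad|T\setminus N(R)|\ge(1-\eps)^{|R|}|T|;
\]
the empty set satisfies both conditions. The bound on $|W\setminus N(R)|$ follows, and $T':=T\setminus N(R)$ is nonempty. If $|R|<\rho$, then by maximality each vertex of $P\setminus R$ has more than $\eps|T'|$ neighbors in $T'$. Counting the edges between these two sets gives $\eps|T'|\,|P\setminus R|\le d\,|T'|$, which is (b).
\end{proof}

\section{The upper bound}\label{sec:upper}

We first build the coloring and then choose the parameters. Below, $\beta$ is the size a part must have for Lemma~\ref{lem:anchor} to apply to it, and $L$ bounds the number of vertices it gives up in absorbing another part.

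\begin{proposition}[Prescribed class sizes]\label{prop:core}
Let $G$ be $\ell$-colorable with $\Delta\ge1$, let $0<\eps,\lambda<1$, and let $q,\rho$ be positive integers. Let $J$ be the least positive integer with $\lambda^J\eps q<1$, and put $\beta:=\Delta/(\lambda^2\eps)$ and $L:=q(q/\rho+J)$. Suppose that
\begin{enumerate}
\item[\textup{(P1)}] $q\le(1-\lambda)(1-\eps)^\rho\beta$, and
\item[\textup{(P2)}] $n\ge\ell\beta+2(\ell-1)L$.
\end{enumerate}
Then for every list of integers from $\{1,\dots,q\}$ with sum $n$, there is a partition of $V(G)$ into independent sets of exactly these sizes.
\end{proposition}

\begin{proof}
Fix a proper $\ell$-coloring. We form the classes in the order of the list, deleting their vertices from the parts as we go. The unused sizes always sum to the number of remaining vertices, so there is a next size as long as a vertex remains.

\emph{Step 1: emptying one part into another.} Let $P$ and $W$ be distinct parts with $|W|\ge\beta+L$. We show that the next classes can be formed inside $P\cup W$ so as to use all of $P$ and at most $L$ vertices of $W$.

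While $P\ne\emptyset$, let $\sigma$ be the next size. If $\sigma\le|P|$, take any $\sigma$ vertices of $P$. Otherwise take the set $R$ of Lemma~\ref{lem:anchor}, which has $|R|\le|P|<\sigma$, and add $\sigma-|R|$ vertices of $W\setminus N(R)$. This mixed class is independent. Provided that $|W|\ge\beta$, the lemma applies and (P1) supplies the required vertices.

Mixed classes are formed only when $|P|<q$, so at most $q/\rho$ of them have type (a). Each one of type (b) multiplies $|P|$ by at most $\lambda$, and a $J$th one leaves $P$ empty, because $\floor{\lambda^J\eps q}=0$. At any moment, therefore, the mixed classes formed so far have used at most $q(q/\rho+J)=L$ vertices of $W$. Hence $|W|\ge\beta$ throughout, and the process continues until $P$ is empty.

\emph{Step 2: reducing to one part.} Call a part \emph{large} if it currently has at least $\beta+L$ vertices, and \emph{small} otherwise. While there are $m\ge2$ parts and one of them is small, we maintain the property, given initially by (P2), that at least $m\beta+2(m-1)L$ vertices remain. This number is at least $m(\beta+L)$, so some part is large. Empty a small part into a large one and discard the emptied part. Fewer than $\beta+2L$ vertices are deleted, so the property is preserved.

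When this stops, either one part remains or all remaining parts are large. In the latter case, empty the first into the second, the second into the third, and so on. In both cases the remaining vertices now lie in a single part, which we cut into classes of the unused sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:upper}}]
By \eqref{eq:c} and continuity, we can fix $v\in(1/s,1)$ and then $\lambda<1$ close to $1$, depending only on $s$ and $C$, such that
\begin{equation}\label{eq:slack}
u:=\lambda^2sv>1\qquad\text{and}\qquad\frac{2h(u)}{\lambda^3vC^2}<1-v.
\end{equation}
Let $K:=C\sqrt{2\ell(\ell-1)\Delta/\ln\Delta}$, and set
\[
q:=\ceil*{\frac nK},\qquad
\beta:=\frac{vn}{\ell},\qquad
\eps:=\frac{\Delta}{\lambda^2\beta},\qquad
\rho:=\floor*{\frac{\lambda\ln\Delta}{2h(u)\eps}}.
\]
For every integer $k\ge K$, the sizes $\floor{n/k}$ and $\ceil{n/k}$ are at most $q$, and classes of size zero may be ignored. It thus suffices to verify (P1) and (P2) for large $\Delta$. All the estimates below are uniform in $\ell$ and $n$.

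We have $K/\ell=\Theta(\sqrt{\Delta/\ln\Delta})$. The hypothesis $n\ge s\ell\Delta$ gives $n/K\to\infty$ and $\eps\le1/u<1$. Hence $q\sim n/K$, $\rho\to\infty$, and
\begin{equation}\label{eq:ratio}
\frac q\beta\;\sim\;\frac{\ell}{vK}\;=\;\Theta\Bigl(\sqrt{\frac{\ln\Delta}{\Delta}}\Bigr).
\end{equation}
The function $-\ln(1-x)/x=1+x/2+x^2/3+\cdots$ increases on $(0,1)$ and equals $h(u)$ at $x=1/u$. Therefore $(1-\eps)^\rho\ge e^{-h(u)\eps\rho}\ge\Delta^{-\lambda/2}$. Since $\lambda<1$, comparison with \eqref{eq:ratio} gives (P1).

By \eqref{eq:ratio} again, $\eps q=\Theta(\sqrt{\Delta\ln\Delta})$. So $J=O(\ln\Delta)$, which is negligible compared with
\[
\frac q\rho\;\sim\;\frac{2h(u)\,\eps q}{\lambda\ln\Delta}\;\sim\;\frac{2h(u)\,\ell\Delta}{\lambda^3vK\ln\Delta}\;=\;\Theta\Bigl(\sqrt{\frac{\Delta}{\ln\Delta}}\Bigr).
\]
It follows that
\[
2(\ell-1)L\;\sim\;2(\ell-1)\,\frac nK\cdot\frac{2h(u)\,\ell\Delta}{\lambda^3vK\ln\Delta}\;=\;\frac{2h(u)}{\lambda^3vC^2}\,n.
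\]
By \eqref{eq:slack}, for large $\Delta$ we get $2(\ell-1)L<(1-v)n=n-\ell\beta$, which gives (P2).
\end{proof}

\section{The lower bound}\label{sec:lower}

The random construction is Marashdeh's. Its analysis in~\cite{M} uses negative association and a Chernoff bound. We use instead the usual union bound over pairs of sets with no edge between them, as in~\cite{ASSW}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
Put $\kappa:=\sqrt{(\ell-1)\Delta/\ln\Delta}$ and
\[
b:=\ceil{\zeta\Delta},\qquad a:=\ceil{\zeta\Delta/\kappa},\qquad r:=\ceil{2\zeta\ln\Delta},\qquad D:=\Delta-(\ell-2)a,
\]
so that $r=o(a)$, $a=o(\Delta)$ and $D\sim\Delta$. Let $A$ induce a complete $(\ell-1)$-partite graph with parts of size $a$, and let $B$ be an independent set of $b$ further vertices. Join each vertex of $A$, independently, to a uniformly random $D$-subset of $B$. The resulting graph $G$ is $\ell$-colorable and has $n\ge\zeta\Delta$. Its maximum degree is $\Delta$, since vertices of $A$ have degree exactly $\Delta$ and vertices of $B$ have degree at most $|A|\le\Delta$.

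A random $D$-subset of $B$ misses a given $a$-subset with probability at most $(1-a/b)^D\le e^{-aD/b}$. As $rD/b\sim2\ln\Delta$, the probability that some $r$ vertices of $A$ have $a$ common non-neighbors in $B$ is at most
\[
\Delta^r\,b^a\,e^{-raD/b}\;=\;\exp\bigl(-(1+o(1))\,a\ln\Delta\bigr)\;<\;1.
\]
Fix an outcome in which this does not happen, and suppose that $G$ has an equitable $k$-coloring with $k<\kappa/3$. Each class has at least $\floor{b/k}\ge2a$ vertices. Being independent, it has at most $a$ of them in $A$, hence at least $a$ in $B$, and hence fewer than $r$ in $A$. Thus $k\ge(\ell-1)a/r\sim\kappa/2$, a contradiction for large $\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For bipartite graphs, Theorem~\ref{thm:upper} gives $\chies=O(\sqrt{\Delta/\ln\Delta})$ whenever $n\ge\zeta\Delta$ with $\zeta>2$ fixed. This fails at $\zeta=2$: for odd $\Delta$, the graph $K_{\Delta,\Delta}$ cannot be split into $\Delta$ independent pairs. The critical value of $\zeta$ for $\chies$, located between $2$ and $4$ in \cite[Section~7]{M}, is therefore $2$.

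For $1<\zeta\le2$ one still has $\chie=O(\sqrt\Delta)$ by \cite[Theorem~1.8]{M}, which we have not reproved. Conjecture~7.1 of~\cite{M} proposes $O(\sqrt{\Delta/\ln\Delta})$ in this range too, but it is false for every $\zeta<2$. Consider $K_{m^2,m^2+m}$, for which $n/\Delta=2-1/(m+1)$. There is an exact formula for $\chie$ of complete multipartite graphs~\cite{LSTZ}, but a direct check suffices. Suppose an equitable coloring has $x$ classes on the smaller side and $y$ on the larger, with $x+y<m$. The average class sizes on the two sides differ by at most one, so
\[
m\,\bigl|m(y-x)-x\bigr|\;\le\;xy.
\]
However, the left side is at least $mx>xy$ if $y\le x$, and at least $m(m-x)>xy$ if $y>x$. Hence $\chie\ge m>\sqrt\Delta-1$.

Finally, the coefficient of $\sqrt{\Delta/\ln\Delta}$ is now known to have order between $\sqrt\ell$ and $\ell$ when $n\ge3\ell\Delta$. We do not know its true order.

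\end{document}
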